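\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\ii}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of Gaussian fluctuations for non-Hermitian dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgade, Cipolloni and Huang showed that linear eigenvalue statistics along the Ornstein--Uhlenbeck evolution of a complex i.i.d.\ matrix converge to a Gaussian field in space and time. We give a short proof of their theorem, on the macroscopic scale and on all mesoscopic scales, for test functions in $H^2$.

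The only asymptotic inputs are local laws and bounds on extreme singular values. We need no analysis of the Dyson Brownian motion and no earlier central limit theorem. The microscopic scale is removed by an exact variational formula for the mean log-determinant of a Gaussian perturbation.
\end{abstract}

\section{Introduction}

\subsection{Non-Hermitian matrices and logarithmic correlations.}
For an $N\times N$ matrix $X$, let $\Tr f(X)$ be the sum of $f$ over its eigenvalues. In the Ginibre ensemble, where the entries are independent complex Gaussians of variance $1/N$, this sum has Gaussian fluctuations of order one. Rider and Vir\'ag \cite{RV} proved this and found, for smooth $f,g$ supported in the unit disk $\D$, the limiting covariance
\[
\frac1{4\pi}\int\nabla f\cdot\nabla g=-\frac1{16\pi^2}\iint\Delta f(z)\Delta g(w)\log|z-w|^2\,\rd z\,\rd w .
\]
Here $\rd z$ is area measure. This says that the log-determinant is logarithmically correlated, in view of Girko's formula
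\begin{equation}\label{girko}
\Tr f(X)=\frac1{4\pi}\int\Delta f(z)\log|\det(X-z)|^2\,\rd z .
\end{equation}

Cipolloni, Erd\H os and Schr\"oder \cite{CES23,CES24} extended the result to i.i.d.\ entries. The main obstacle comes from the singular values of $X-z$ of size $1/N$. For each $z$ they contribute a fluctuation of order one to the log-determinant, and one has to show that it disappears after integration in $z$.

\subsection{Result.}
Let $B$ be a matrix of independent standard complex Brownian motions, and let
\begin{equation}\label{OU}
\rd X_t=N^{-1/2}\rd B_t-\tfrac12X_t\,\rd t .
\end{equation}
The Ginibre ensemble is invariant for this flow. In that case the theorem of Bourgade, Cipolloni and Huang \cite{BCH} reads as follows.

\begin{theorem*}
At equilibrium, for smooth $f,g$ supported in $\D$ and fixed $s,t$, the pair formed by $\Tr f(X_t)-\frac N\pi\int f$ and $\Tr g(X_s)-\frac N\pi\int g$ converges to a centered Gaussian vector with covariance
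\[
\frac1{16\pi^2}\iint\Delta f(z)\Delta g(w)K(z,w,|t-s|)\,\rd z\,\rd w,
\]
where $K(z,w,\theta)=-\log\big((1-e^{-\theta})(1-|z|^2)+|z-e^{-\theta/2}w|^2\big)$.
\end{theorem*}

We reprove the general form of this theorem, which allows i.i.d.\ initial data, test functions crossing the edge, and mesoscopic scales. The main tool is the following identity. If $A$ has singular values $\lambda_j$, if $Z$ has independent complex Gaussian entries of variance $1$, and if the $E_j$ are independent exponential variables of mean $1$, then
\begin{equation}\label{identity}
\E\log|\det(A+Z)|^2=\E\sup_{y>0}\Big[\sum_{j=1}^NE_j\log(\lambda_j^2+y)-y\Big].
\end{equation}

\subsection{Related literature.}
In \cite{CES23,CES24,BCH}, the small singular values of $X-z$ and $X-w$ are shown to be asymptotically independent. This is done by coupling Dyson Brownian motions with correlated noises, proving their relaxation at the hard edge, and then removing the added Gaussian component. The same method supports recent work on the minor process \cite{CEK} and on critical multiplicative chaos \cite{CFG}. On larger scales, \cite{BCH} combines the method of characteristics with the central limit theorem for resolvents of \cite{CES23}. We use neither the independence result nor that central limit theorem.

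Several of our steps come from earlier work. The characteristics of Section~\ref{sec:gen}, and the observation that the bracket along them is a logarithmic derivative, are from \cite[Section 5]{BCH}, following \cite{HL,CES24}. Deriving a differential equation for a characteristic function by expansion in the entries is the method of \cite{LP}. Lemma~\ref{lem:stab} is an $L^2$ relative of the short-time continuity estimate in \cite{BY}, and its proof uses the Maurey--Pisier rotation \cite{Pi}. Exact formulas for Gaussian perturbations have served to prove universality since \cite{Jo}; see \cite{MO} for non-Hermitian matrices. We do not know a reference for \eqref{identity}. We derive it from \cite{KO} by a computation in the style of determinantal martingales \cite{Ka}.

\section{Main results}

\subsection{Central limit theorems at several times.}
\begin{assumption}\label{ass}
The entries $x_{ij}$ of $X$ are independent copies of $N^{-1/2}\chi$, where $\E\chi=\E\chi^2=0$, $\E|\chi|^2=1$ and $\E|\chi|^p\le C_p$ for all $p$.
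\end{assumption}

Let $X_t$ solve \eqref{OU} with $X_0=X$. It satisfies Assumption~\ref{ass} uniformly in $t$, with fourth cumulant $\kappa_{4,t}=e^{-2t}\kappa_4$, where $\kappa_4=\E|\chi|^4-2$. Fix a disk $\Omega$ centered at $0$, of any radius larger than $1$. For real $f\in H_0^2(\Omega)$ put
\[
L_N(f,t)=\Tr f(X_t)-\E\Tr f(X_t).
\]
Let $\hat f_n$ be the Fourier coefficients of $f$ on $\partial\D$, and let $\langle f\rangle_\D$, $\langle f\rangle_{\partial\D}$ be its averages over the disk and the circle. Define
\begin{align*}
\Gamma(f,g,\theta,\kappa)={}&\frac1{\pi^2}\re\int_{\D^2}\partial_{\bar z}f(z)\,\partial_wg(w)\,\partial_z\partial_{\bar w}K(z,w,\theta)\,\rd z\,\rd w+\frac12\sum_{n\in\mathbb Z}|n|e^{-|n|\theta/2}\hat f_n\overline{\hat g_n}\\
&+\kappa e^{-\theta}\big(\langle f\rangle_\D-\langle f\rangle_{\partial\D}\big)\big(\langle g\rangle_\D-\langle g\rangle_{\partial\D}\big).
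\end{align*}
At $\theta=0$ we have $\partial_z\partial_{\bar w}K=\pi\delta(z-w)$, so the first term is $\frac1{4\pi}\int_\D\nabla f\cdot\nabla g$.

\begin{theorem}[Macroscopic scale]\label{thm:macro}
Any finite family of the variables $L_N(f,t)$, with $f\in H^2_0(\Omega)$ real and $t\ge0$, converges in distribution to a centered Gaussian family with
\[
\E L(f,t)L(g,s)=\Gamma(f,g,t-s,\kappa_{4,s}),\qquad s\le t .
\]
Moreover, $L_{N,1}=\E[L_N(f,t)\mid X_s]$ and $L_{N,2}=L_N(f,t)-L_{N,1}$ converge jointly to independent centered Gaussians with respective variances
\[
\Gamma(f,f,2(t-s),\kappa_{4,s}),\qquad \Gamma(f,f,0,0)-\Gamma(f,f,2(t-s),0).
\]
\end{theorem}

For $|v|<1$ and $0<a<1/2$, set $f_{v,a}(z)=f(N^a(z-v))$ and
\[
\Gamma_v(f,g,\theta)=-\frac1{16\pi^2}\iint\Delta f(z)\Delta g(w)\log\big(\theta(1-|v|^2)+|z-w|^2\big)\,\rd z\,\rd w .
\]

\begin{theorem}[Mesoscopic scales]\label{thm:meso}
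Fix $v$, $a$ and $T\ge0$. Theorem~\ref{thm:macro} holds for the variables $L_N(f_{v,a},T+N^{-2a}t)$, with $\Gamma(f,g,\theta,\kappa)$ replaced by $\Gamma_v(f,g,\theta)$ and $X_s$ replaced by $X_{T+N^{-2a}s}$.
\end{theorem}

\begin{remark}
These are Theorems 2.2 and 2.3 of \cite{BCH}, with $H^2_0$ in place of $H^{2+\e}_0$. The real part in $\Gamma$ is left implicit there, and $\Gamma_v$ is written after an integration by parts. The theorem in the introduction follows because the Ginibre one-point density $\frac N\pi\mathbb P(\mathrm{Poisson}(N|z|^2)<N)$ is exponentially close to $N/\pi$ on compact subsets of $\D$. The results of \cite{BCH} on hard edge relaxation and on eigenvector overlaps are not considered here.
\end{remark}

\subsection{Proof ideas.}
Run the dynamics for a time $\tau$ slightly larger than $1/N$. The gradients of the log-determinant at distinct points $z$ are nearly orthogonal, so a linear statistic barely moves in that time:
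\[
\Tr f(X)\approx\E[\Tr f(X_\tau)\mid X].
\]
By \eqref{girko}, the right side can be computed one $z$ at a time, and \eqref{identity} does this exactly. The supremum in \eqref{identity} is attained near a deterministic point $y=\eta^2$ with $\eta\gg1/N$. The result is $\log\det(|X-\zeta|^2+\eta^2)$, with $\zeta=e^{\tau/2}z$, up to a constant and a vanishing error. Thus the microscopic scale disappears without any information on the joint law of small singular values.

The regularized log-determinants give approximate solutions of the backward equation for \eqref{OU}. This leads to a linear differential equation for the characteristic function. We continue that equation to negative times with the matrix frozen at $X_0$, which accounts for the initial data and produces the fourth cumulant.

\subsection{Outline.}
Section~\ref{sec:proof} reduces both theorems to two propositions, proved in Sections~\ref{sec:micro} and~\ref{sec:gen}. The appendix puts the covariance in the form $\Gamma$.

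\subsection{Notations and known estimates.}
An event has very high probability if its complement has probability $O(N^{-D})$ for all $D$. We write $W\prec w$, or $W=O_\prec(w)$, if $|W|\le N^\e w$ with very high probability for each $\e>0$. We set $W^\circ=W-\E W$ and $\langle A\rangle=N^{-1}\Tr A$. The matrix units are $e_{ij}$.

For a matrix $A$ and $\eta>0$ let
\begin{gather*}
\Lambda(A,\eta)=\log\det(AA^*+\eta^2),\\
P=\eta(AA^*+\eta^2)^{-1},\qquad Q=\eta(A^*A+\eta^2)^{-1},\qquad R=A(A^*A+\eta^2)^{-1}.
\end{gather*}
The Hermitization $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$ has resolvent $G=\left(\begin{smallmatrix}\ii P&R\\R^*&\ii Q\end{smallmatrix}\right)$ at $\ii\eta$. We have $\partial_\eta\Lambda=2N\langle P\rangle=2N\langle Q\rangle$. Changing one entry of $A$ is a rank two perturbation of the Hermitization, so a $2\times2$ determinant gives
\begin{equation}\label{entry}
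\Lambda(A+xe_{ij},\eta)-\Lambda(A,\eta)=\log\big(|1+x\bar R_{ij}|^2+|x|^2P_{ii}Q_{jj}\big).
\end{equation}

Now take $A=X-z$. Let $\rho=\rho(z,\eta)\in(0,1]$ and $k=k(z,\eta)$ be the unique solution of
\begin{equation}\label{dyson}
\rho=\frac{\omega}{\omega^2+|z|^2},\qquad k=\frac{z}{\omega^2+|z|^2},\qquad\omega=\eta+\rho .
\end{equation}
The product $\eta\rho$ increases with $\eta$. Since $\omega^2+|z|^2=\omega/\rho>1$, we also have
\begin{equation}\label{rholow}
\rho(z,\eta)\ge\sqrt{1-|z|^2}-\eta\qquad(|z|\le1).
\end{equation}
Fix any $C,c>0$. Call $(z,\eta)$ \emph{admissible} if $|z|,\eta\le C$ and $N\eta\rho\ge N^c$. We use the following published estimates. They are uniform in $|z|\le C$, and in the law of $\chi$ given the constants $C_p$.

\medskip\noindent\emph{One resolvent} (\cite[Theorem 5.2]{AEK18}, \cite[Theorem 5.2]{AEK21}; see \cite[Section 3.1]{CEX}). For admissible $(z,\eta)$,
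\begin{equation}\label{one}
\langle P\rangle-\rho\prec\frac1{N\eta},\qquad |P_{ii}-\rho|+|Q_{ii}-\rho|+|R_{ij}+k\delta_{ij}|\prec\frac1{\sqrt{N\eta}} .
\end{equation}
The first bound holds for all $0<\eta\le N$. Below the admissible range this follows from the monotonicity of $\eta\langle P\rangle$ and $\eta\rho$.

\medskip\noindent\emph{Two resolvents} (\cite[Eqs.\ (1.8), (3.26) and Section 3.3]{CEX}; see also \cite[Theorem 5.2]{CES23} and \cite[Theorem 3.3]{CES24}). For admissible $(z_1,\eta_1)$ and $(z_2,\eta_2)$, with $\alpha=k_1\bar k_2$ and $\beta=\rho_1\rho_2$,\footnote{The references give the leading term in \eqref{two} as the solution of a linear equation. For this observable it is $\re d_2-1$, where $d_1=\bar\alpha d_1-\beta d_2$ and $d_2=1-\beta d_1+\alpha d_2$.}
\begin{align}
\re\langle R_1R_2^*\rangle&=\frac{\re\alpha-|\alpha|^2+\beta^2}{|1-\alpha|^2-\beta^2}+O_\prec\Big(\frac1{N(\eta_1\wedge\eta_2)^2}\Big),\label{two}\\
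\langle P_1P_2\rangle+\langle Q_1Q_2\rangle&\prec|z_1-z_2|^{-2}\qquad\text{if }|z_1|,|z_2|\le1.\label{overlap}
\end{align}

\medskip\noindent\emph{Extreme singular values.} For each small enough fixed $\gamma>0$, with very high probability
\begin{equation}\label{gap}
\|X\|\le3,\qquad\lambda_{\min}(X-z)\ge N^{-2\gamma}\quad\text{if }|z|\ge1+N^{-\gamma}.
\end{equation}
This follows from \cite[Corollary 2.3]{EKS}, since the limiting spectrum of the Hermitization has a gap of order $(|z|-1)^{3/2}$; see \cite[Section 3.1]{CEX}. Finally, by \cite[Theorem 3.2]{TV}, whose constants depend on $\chi$ only through a controlled second moment, for each fixed $D>0$
\begin{equation}\label{TV}
\mathbb P\big(\lambda_{\min}(X-z)\le N^{-1-D}\big)\lesssim N^{-D/2}.
\end{equation}

All quantities below with $\eta\ge N^{-2}$ are bounded by polynomials in $N$ and $\|X\|$. Also $\int_{|z|\le C}\E\Lambda(X-z,0)^2\rd z\lesssim N^3$, because $\Lambda(X-z,0)$ is a sum of $N$ translates of the locally square integrable function $\log|z|^2$. By the Cauchy--Schwarz inequality we may therefore discard the exceptional events in $\prec$ when we integrate and take expectations. We do so without comment.

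\section{Time correlations: proof of Theorems \ref{thm:macro} and \ref{thm:meso}}\label{sec:proof}

\subsection{Regularized statistics.}
We treat both theorems together, with $a=0$ and $f_{v,0}=f$ in the macroscopic case. A \emph{weight} is a function $\phi=\Delta f_{v,a}/(4\pi)$ with $f\in H_0^2(\Omega)$ real. Thus
\[
\Tr f_{v,a}(X)=\int\phi(z)\Lambda(X-z,0)\,\rd z,\qquad\|\phi\|_1\lesssim1,\qquad\|\phi\|_2\lesssim N^a .
\]
Fix $0<\gamma\le(1-2a)/100$ such that \eqref{gap} holds, and set
\[
\tau=N^{-1+10\gamma},\qquad\cI=\{|z|\le1-N^{-\gamma}\},\qquad\cO=\{z\in\Omega:|z|\ge1+N^{-\gamma}\}.
\]
If $a>0$, weights are supported in $\cI$ for large $N$. To each $z\in\cI\cup\cO$ attach
\[
(\zeta_z,\omega_z)=\begin{cases}e^{\tau/2}\big(z,\sqrt{1-|z|^2}\big),&z\in\cI,\\(z,N^{-1/3}),&z\in\cO,\end{cases}
\qquad(k_z,\rho_z)=\frac{(\zeta_z,\omega_z)}{|\zeta_z|^2+\omega_z^2}.
\]
The denominator exceeds $1$, so $\rho_z<\omega_z$ and $|k_z|^2+\rho_z^2<1$. For $u\ge0$ define the characteristics
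\[
z_u=e^{u/2}\zeta_z,\qquad\eta_u=e^{u/2}\omega_z-e^{-u/2}\rho_z .
\]
Substitution in \eqref{dyson} shows that
\begin{equation}\label{char}
\rho(z_u,\eta_u)=e^{-u/2}\rho_z,\qquad k(z_u,\eta_u)=e^{-u/2}k_z .
\end{equation}
On $\cI$ we have $\eta_u\ge N^{-\gamma/2}(u+\tau)$ and $\rho_z\gtrsim N^{-\gamma/2}$. On $\cO$ we have $\eta_u\gtrsim N^{-1/3-\gamma}$ and $\rho_z\gtrsim N^{-1/3}$. Hence $(z_u,\eta_u)$ is admissible for bounded $u$. Moreover, for each fixed $U$,
\begin{equation}\label{delta}
\delta_u:=\sup_{z\in\cI\cup\cO}\Big(\frac1{N\eta_u^2}+\frac1{\sqrt N\eta_u}\Big)\qquad\text{satisfies}\qquad\int_0^U\delta_u\,\rd u\lesssim N^{-\gamma}.
\end{equation}
The regularized statistics and their kernel are
\begin{gather*}
F^\phi_u(X)=\int_{\cI\cup\cO}\phi(z)\Lambda(X-z_u,\eta_u)\,\rd z,\\
K_N(z,w,\theta)=-\log\big(|1-e^{-\theta/2}k_z\bar k_w|^2-e^{-\theta}\rho_z^2\rho_w^2\big).
\end{gather*}
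Integrals that involve $K_N$ or $\rho_z$ are always over $\cI\cup\cO$.

\subsection{Microscopic scale.}
\begin{proposition}\label{prop:micro}
Uniformly under Assumption~\ref{ass}, $\E\big|(\Tr f_{v,a}(X)-F_0^\phi(X))^\circ\big|\to0$.
\end{proposition}

\subsection{Larger scales.}
\begin{proposition}\label{prop:clt}
(i) For $0\le s\le t\lesssim1$, we have $\E\big|\E[F_0^\phi(X_t)^\circ\mid X_s]-F^\phi_{t-s}(X_s)^\circ\big|\to0$.

(ii) Take finitely many weights $\phi_l$ and times $0\le s_l\le t_l\lesssim1$, and let $W=\sum_lF^{\phi_l}_{t_l-s_l}(X_{s_l})$. Then $\E e^{\ii W^\circ}-e^{-V_N/2}\to0$, where
\[
V_N=\sum_{l,l'}\iint\phi_l(z)\phi_{l'}(w)K_N\big(z,w,t_l+t_{l'}-2(s_l\wedge s_{l'})\big)\,\rd z\,\rd w+\kappa_4\Big(\sum_le^{-t_l}\int\phi_l(z)\rho_z^2\,\rd z\Big)^2 .
\]
In both parts the times may depend on $N$.
\end{proposition}

\subsection{Proof of Theorems \ref{thm:macro} and \ref{thm:meso}.}
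By Propositions~\ref{prop:micro} and~\ref{prop:clt}(i), every linear combination of the variables in the theorems has the form $W^\circ+o_{L^1}(1)$. A linear statistic corresponds to $s_l=t_l$, and its conditional expectation at an earlier time corresponds to $s_l<t_l$. It remains to find the limit of $V_N$.

Let $a=0$. Then $(k_z,\rho_z)$ tends to $(z,\sqrt{1-|z|^2})$ inside the disk and to $(1/\bar z,0)$ outside. So $K_N$ converges almost everywhere to a kernel that extends $K$ from $\D^2$ to $\C^2$, and which we still call $K$. From $\rho_z^2\le1-|k_z|^2$ and the identity $|1-x\bar y|^2-(1-|x|^2)(1-|y|^2)=|x-y|^2$, applied to $x=e^{-\theta/4}k_z$ and $y=e^{-\theta/4}k_w$, we get
\begin{equation}\label{Kbound}
e^{-\theta/2}|k_z-k_w|^2\le e^{-K_N(z,w,\theta)}\le4 .
\end{equation}
The map $z\mapsto k_z$ is injective on each of $\cI$ and $\cO$, with Jacobian bounded away from zero. Thus $K_N$ is bounded in $L^4(\Omega^2)$, and so converges in $L^2(\Omega^2)$. By Lemma~\ref{lem:cov}, the $(l,l')$ term of $V_N$ tends to
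\[
\Gamma\big(f_l,f_{l'},t_l+t_{l'}-2s,\kappa_{4,s}\big),\qquad s=s_l\wedge s_{l'} .
\]
This proves joint Gaussian convergence with the stated covariance. It also shows that the limiting covariance of $L_{N,1}$ and $L_N(f,t)$ equals the limiting variance $\Gamma(f,f,2(t-s),\kappa_{4,s})$ of $L_{N,1}$. Hence the limits of $L_{N,1}$ and $L_{N,2}$ are independent. The variance of the second is $\Gamma(f,f,0,\kappa_{4,t})-\Gamma(f,f,2(t-s),\kappa_{4,s})$, in which the cumulant terms cancel.

Let $a>0$. On $\cI^2$, with $p=e^{-\theta/2-\tau}$,
\[
e^{-K_N(z,w,\theta)}=p|z-w|^2+(1-p)\big(1+p-p|z|^2-p|w|^2\big).
\]
Since $N^{2a}\tau\to0$, it follows that
\[
K_N(v+N^{-a}z,v+N^{-a}w,N^{-2a}\theta)-2a\log N\longrightarrow-\log\big(|z-w|^2+\theta(1-|v|^2)\big).
\]
By \eqref{Kbound} this convergence holds in $L^2(\Omega^2)$. As $\int\phi_l=0$, the constant $2a\log N$ does not contribute, and $\int\phi_l\rho_z^2=O(N^{-a})$. We obtain $\Gamma_v$ in place of $\Gamma$, and conclude as before.\qed

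\section{Removal of the microscopic scale}\label{sec:micro}

\subsection{A priori bounds.}
Set $\eta_*=N^{-1-\gamma}$.

\begin{lemma}\label{lem:apriori}
There are numbers $c_N(z,\eta)$, which do not depend on the law of $\chi$, such that
\[
\Lambda(X-z,\eta)=c_N(z,\eta)+O_\prec(1),\qquad|z|\le C,\quad0\le\eta\le1 .
\]
Moreover, $\int|\phi(z)|\,\E|\Lambda(X-z,\eta_*)-\Lambda(X-z,0)|\,\rd z\to0$.
\end{lemma}

\begin{proof}
For $\eta\ge1/N$, integrate $\partial_\eta\Lambda=2N\rho+O_\prec(1/\eta)$ up to $\eta=N$, where $\Lambda=2N\log N+O_\prec(1/N)$. For smaller $\eta$, let $\lambda_j$ be the singular values of $X-z$ and put $y_j=(N\lambda_j)^{-2}$. By \eqref{one} at $\eta=1/N$, we have $\sum_jy_j/(1+y_j)\prec1$. Together with \eqref{TV} this gives
\[
\Lambda(X-z,1/N)-\Lambda(X-z,0)=\sum_j\log(1+y_j)\le\big(1+\log(1+\max_jy_j)\big)\sum_j\frac{y_j}{1+y_j}\prec1 .
\]
The first claim follows by monotonicity in $\eta$. If $\max_jy_j\le N^\gamma$, the difference in the second claim is at most $N^{-2\gamma}\sum_jy_j\prec N^{-\gamma}$. The complementary event has probability $O(N^{-\gamma/4})$ by \eqref{TV}, and on it the difference is still $O_\prec(1)$.
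\end{proof}

\subsection{Stability under a small noise.}
Write $\partial_{ij},\bar\partial_{ij}$ for the complex derivatives in $x_{ij}$. For real $F$ let $\cE(F)=N^{-1}\sum_{i,j}|\partial_{ij}F|^2$.

\begin{lemma}\label{lem:stab}
Let $F(X)=\int_\cI\phi(z)\Lambda(X-z,\eta_*)\,\rd z$. Then $\E|F(X_\tau)-F(X)|^2\to0$.
\end{lemma}

\begin{proof}
\emph{Derivatives in one entry.} Put $\eta^*=N^{-1+\gamma}$. By \eqref{rholow}, all $(z,\eta)\in\cI\times[\eta^*,1]$ are admissible. The singular value decomposition and the Cauchy--Schwarz inequality give
\begin{gather*}
P(\eta_*)\le N^{2\gamma}P(\eta^*),\qquad Q(\eta_*)\le N^{2\gamma}Q(\eta^*),\\
|R_{ij}(\eta_*)-R_{ij}(\eta^*)|\le N^{2\gamma}\sqrt{P_{ii}(\eta^*)Q_{jj}(\eta^*)} .
\end{gather*}
By \eqref{one}, $P_{ii}$, $Q_{jj}$ and $R_{ij}$ are therefore $O_\prec(N^{2\gamma})$ at $\eta_*$. By \eqref{entry}, the derivatives of $F$ of order $d=1,2,3$ in one entry are $O_\prec(N^{2d\gamma})$. This holds uniformly when that entry is moved by at most $N^{-1/3}$.

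\emph{The gradient.} By \eqref{entry}, $\cE(F)=\iint_{\cI^2}\phi(z)\phi(w)\re\langle R_zR_w^*\rangle$, with both matrices taken at $\eta_*$. Write $R_z=\sum_ih(\lambda_i)\mathbf u_i\mathbf v_i^*$ with $h(\lambda)=\lambda/(\lambda^2+\eta_*^2)$, and use primes for $w$. Then
\[
|\Tr R_zR_w^*|\le\sum_{i,j}h(\lambda_i)h(\lambda_j')\big(|\mathbf u_i^*\mathbf u_j'|^2+|\mathbf v_i^*\mathbf v_j'|^2\big).
\]
For $\lambda\le4$ we have $h(\lambda)\lesssim N^{2\gamma}\sum_\eta\eta/(\lambda^2+\eta^2)$, where $\eta$ runs over the powers of $2$ in $[\eta^*,1]$. Hence
\[
|\langle R_zR_w^*\rangle|\prec N^{4\gamma}\sum_{\eta,\eta'}\big\langle P_z(\eta)P_w(\eta')+Q_z(\eta)Q_w(\eta')\big\rangle\prec N^{4\gamma}\min(|z-w|^{-2},N).
\]
In the last step, the first bound is \eqref{overlap}, and the second uses $\|P\|,\|Q\|\le N$ and $\langle P\rangle\prec1$. Young's convolution inequality now yields
\begin{equation}\label{energy}
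\cE(F)\prec N^{4\gamma}\|\phi\|_2^2\lesssim N^{4\gamma+2a}.
\end{equation}

\emph{Interpolation.} Let $X'$ be an independent Ginibre matrix. Set $X(\vartheta)=X\cos\vartheta+X'\sin\vartheta$ and $D=F(X(\vartheta))-F(X)$. The matrix $X(\vartheta)$ satisfies Assumption~\ref{ass}, so the bounds above apply to it, and $D\prec1$ by Lemma~\ref{lem:apriori}. Let $x_\nu,x_\nu'$ be the $2N^2$ real coordinates of $X,X'$. Then
\[
\frac{\rd}{\rd\vartheta}\E D^2=2\sum_\nu\E\big[(x'_\nu\cos\vartheta-x_\nu\sin\vartheta)H_\nu\big],\qquad H_\nu=D\cdot(\partial_\nu F)(X(\vartheta)).
\]
Gaussian integration by parts gives $\E[x'_\nu H_\nu]=\frac1{2N}\E[\partial H_\nu/\partial x'_\nu]$. The first two moments of an entry of $X$ are the Gaussian ones, and the second derivatives of $H_\nu$ in that entry are $O_\prec(N^{6\gamma})$. By Taylor's formula, the same identity therefore holds for $x_\nu$ with error $O(N^{-3/2+7\gamma})$.

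The operator $\cos\vartheta\,\partial/\partial x_\nu'-\sin\vartheta\,\partial/\partial x_\nu$ annihilates functions of $X(\vartheta)$. It thus acts only on the term $-F(X)$ in $D$, and we obtain
\[
\frac{\rd}{\rd\vartheta}\E D^2=\sin\vartheta\,\Big(\frac1N\E\big[\nabla F(X)\cdot\nabla F(X(\vartheta))\big]+O(N^{1/2+7\gamma})\Big).
\]
Use $|\nabla F|^2=4N\cE(F)$ and \eqref{energy}, and integrate until $\cos\vartheta=e^{-\tau/2}$. At that point $(X,X(\vartheta))$ has the law of $(X,X_\tau)$, and $\E D^2\lesssim\tau N^{7\gamma}(N^{2a}+N^{1/2})\to0$.
\end{proof}

\subsection{Averaging over the noise.}
\begin{proof}[Proof of \eqref{identity}]
Both sides are continuous in $A$, so we may assume that the $\alpha_j=\lambda_j^2$ are positive and distinct. Let $\xi_j=|\lambda_j+g_j|^2$, with $g_j$ independent standard complex Gaussians, and let $\mathsf V(\alpha)=(\alpha_j^d)_{1\le j\le N,\,0\le d<N}$ be the Vandermonde matrix. By \cite{KO}, the squared singular values of a square complex Brownian matrix are the Doob transform, by $\det\mathsf V$, of independent squared Bessel processes of dimension two. With the Karlin--McGregor formula this gives
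\begin{equation}\label{KO}
\E\log|\det(A+Z)|^2=\frac1{\det\mathsf V(\alpha)}\,\E\Big[\det\mathsf V(\xi)\sum_j\log\xi_j\Big].
\end{equation}

We first compute with one variable $\xi=|\sqrt\alpha+g|^2$. Averaging over the argument of $g$ gives
\[
\E\log\xi=\E\log\max(\alpha,|g|^2)=\log\alpha+\int_\alpha^\infty e^{-x}\frac{\rd x}x .
\]
Define the monic Laguerre polynomials $\pi_d$ by $\sum_d\pi_d(x)s^d/d!=e^{xs/(1+s)}/(1+s)=:\Pi_s(x)$. Completing the square shows that, for small real $s$, $e^{-\alpha s}\Pi_s(\xi)$ is a probability density under which $\xi$ has the law of $(1+s)|\sqrt{(1+s)\alpha}+g|^2$. Hence $\E\Pi_s(\xi)=e^{\alpha s}$ and
\[
\E[\Pi_s(\xi)\log\xi]=e^{\alpha s}\big(\log\alpha+2\log(1+s)\big)+\int_0^\infty e^{-sy}\frac{e^{-\alpha-y}}{\alpha+y}\,\rd y .
\]
Comparing coefficients, we get $\E\pi_d(\xi)=\alpha^d$ and
\begin{equation}\label{lag}
\E[\pi_d(\xi)\log\xi]=\alpha^d\log\alpha+\int_0^\infty(-y)^d\frac{e^{-\alpha-y}}{\alpha+y}\,\rd y+(\text{a polynomial in $\alpha$ of degree}<d).
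\end{equation}

Since $\det\mathsf V(\xi)=\det(\pi_d(\xi_j))$ and the rows are independent, \eqref{KO} equals $\Tr(\mathsf W\,\mathsf V(\alpha)^{-1})$, where $\mathsf W_{jd}=\E[\pi_d(\xi_j)\log\xi_j]$. The last term of \eqref{lag} adds to $\mathsf W$ the product of $\mathsf V(\alpha)$ and a strictly triangular matrix, so it does not change the trace. The $j$th column of $\mathsf V(\alpha)^{-1}$ lists the coefficients of $\prod_{i\ne j}(x-\alpha_i)/(\alpha_j-\alpha_i)$. Thus \eqref{KO} equals
\[
\sum_j\log\alpha_j+\int_0^\infty\sum_j\frac{e^{-\alpha_j-y}}{\alpha_j+y}\prod_{i\ne j}\frac{\alpha_i+y}{\alpha_i-\alpha_j}\,\rd y .
\]
Let $T_y=\sum_jE_j/(\alpha_j+y)$. Partial fractions in its Laplace transform give
\[
\mathbb P(T_y>x)=\sum_je^{-(\alpha_j+y)x}\prod_{i\ne j}\frac{\alpha_i+y}{\alpha_i-\alpha_j},
\]
so the integrand above is $\E(T_y-1)_+$. Finally, $T_y$ decreases in $y$, and therefore
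\[
\int_0^\infty(T_y-1)_+\,\rd y=\sup_{y>0}\int_0^y(T_x-1)\,\rd x=\sup_{y>0}\Big[\sum_jE_j\log(\alpha_j+y)-y\Big]-\sum_jE_j\log\alpha_j .
\]
Taking expectations proves \eqref{identity}.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $z\in\cI$ and $n=N\eta_0\rho_z$. With very high probability, uniformly in $z$,
\[
\E[\Lambda(X_\tau-z,0)\mid X]=\Lambda(X-z_0,\eta_0)-N\tau-n+\tfrac12+o(1).
\]
\end{lemma}

\begin{proof}
Put $\sigma=e^\tau-1$, so that $\eta_0=\sigma\rho_z$ and $n=N\eta_0^2/\sigma\gtrsim N^{9\gamma}$. Given $X$, the matrix $X_\tau-z$ has the law of $e^{-\tau/2}(X-z_0+\sqrt{\sigma/N}\,Z)$. Let $\lambda_j$ be the singular values of $X-z_0$. From now on $\E$ acts only on the $E_j$. After rescaling, \eqref{identity} shows that the conditional expectation is
\[
-N\tau+\E\sup_{y>0}\Big[\sum_jE_j\log(\lambda_j^2+y)-\frac{Ny}\sigma\Big]=\Lambda(X-z_0,\eta_0)-N\tau-n+\E\sup_{h>-1}S(h).
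\]
Here we substituted $y=\eta_0^2(1+h)$ and set
\[
S(h)=\sum_jE_j\log(1+b_jh)-nh,\qquad b_j=\frac{\eta_0^2}{\lambda_j^2+\eta_0^2}\in(0,1].
\]

By \eqref{one} at $\eta_0$, we have $\sum_jb_j=n+O_\prec(1)$. Replacing $\eta_0$ by $\eta_0/2$ turns $b_j$ into $b_j/(4-3b_j)$. So \eqref{one} and \eqref{rholow} give $\sum_jb_j/(4-3b_j)\ge(\frac12-o(1))n$ with very high probability. Since $b/(4-3b)\le b/4+3b^2/4$ on $[0,1]$, the sum $m=\sum_jb_j^2$ satisfies $n/4\le m\le2n$.

The function $S$ is concave, and for $|h|\le1/2$
\[
S(h)=S_1h-\tfrac12S_2h^2\big(1+O(|h|)\big),\qquad S_1=\sum_jE_jb_j-n,\quad S_2=\sum_jE_jb_j^2 .
\]
By Bernstein's inequality, $|S_1|+|S_2-m|\le m^{2/3}$ outside an event of probability $O(e^{-cm^{1/3}})$. When this bound holds, $S(\pm4m^{-1/3})<0=S(0)$. By concavity the supremum is attained between these two points, and it equals $\frac{S_1^2}{2m}(1+O(m^{-1/3}))$.

The exceptional event is negligible, because $\log(1+h)\le\sqrt h$ for $h\ge0$ gives $0\le\sup S\le n+(\sum_jE_j)^2/n$ in all cases. As $\E S_1^2=m+O_\prec(1)$, we conclude that $\E\sup S=\frac12+o(1)$.
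\end{proof}

\subsection{Proof of Proposition \ref{prop:micro}.}
Write $W\simeq W'$ if $W-W'$ is deterministic up to $o_{L^1}(1)$. We split Girko's integral into three regions.

\emph{Inside.} Let $H(X)=\int_\cI\phi(z)\Lambda(X-z,0)\,\rd z$. Apply in turn Lemma~\ref{lem:apriori}, Lemma~\ref{lem:stab}, Lemma~\ref{lem:apriori} for $X_\tau$, and Lemma~\ref{lem:avg}:
\[
H(X)\simeq F(X)\simeq\E[F(X_\tau)\mid X]\simeq\E[H(X_\tau)\mid X]\simeq\int_\cI\phi(z)\Lambda(X-z_0,\eta_0)\,\rd z .
\]
This finishes the proof if $a>0$. Now let $a=0$.

\emph{Near the circle.} The integral of $|\phi|$ over the annulus between $\cI$ and $\cO$ is $O(N^{-\gamma/2})$. By Lemma~\ref{lem:apriori}, the contribution of this annulus is $\simeq0$.

\emph{Outside.} For $z\in\cO$ we have $z_0=z$ and $\eta_0\le N^{-1/3}$. Let
\[
J(\eta)=\Lambda(X-z,\eta)-\Lambda(X-z,0)=\sum_j\log(1+\eta^2/\lambda_j^2),
\]
and put $\eta'=N^{-1/4}$. From $0\le x-\log(1+x)\le x^2/2$ and \eqref{gap}, with very high probability
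\[
|J(\eta_0)-(\eta_0/\eta')^2J(\eta')|\le N\eta_0^2\eta'^2\lambda_{\min}^{-4}\le N^{-1/6+8\gamma}.
\]
By Lemma~\ref{lem:apriori}, $(\eta_0/\eta')^2J(\eta')$ is deterministic up to $O_\prec(N^{-1/6})$. Hence $\int_\cO\phi\,J(\eta_0)\,\rd z\simeq0$.\qed

\section{Fluctuations from the generator}\label{sec:gen}

The generator of \eqref{OU} is $\cL=\sum_{i,j}\cL_{ij}$, where
\[
\cL_{ij}=\frac1N\partial_{ij}\bar\partial_{ij}-\frac12\big(x_{ij}\partial_{ij}+\bar x_{ij}\bar\partial_{ij}\big).
\]
For real $Y$ it satisfies
\begin{equation}\label{chain}
\cL e^{\ii Y}=e^{\ii Y}\big(\ii\cL Y-\cE(Y)\big).
\end{equation}
In the next two lemmas, $Y=\sum_lF^{\phi_l}_{u_l}$ with bounded $u_l\ge0$, and $\delta=\sum_l\delta_{u_l}$. Functions are evaluated at a matrix $X$ satisfying Assumption~\ref{ass}.

\subsection{Drift and bracket.}
\begin{lemma}\label{lem:drift}
The variable $(\cL-\partial_u)F_u^\phi$ is deterministic up to $O_\prec(\delta_u)$. Moreover,
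\begin{equation}\label{bracket}
\cE(Y)=-\sum_{l,l'}\iint\phi_l(z)\phi_{l'}(w)\,\partial_\theta K_N(z,w,u_l+u_{l'})\,\rd z\,\rd w+O_\prec(\delta).
\end{equation}
\end{lemma}

\begin{proof}
By scaling,
\[
\ell_u:=\Lambda(X-z_u,\eta_u)=\Lambda\big(e^{-u/2}X-\zeta_z,\ \omega_z-e^{-u}\rho_z\big)+Nu .
\]
Differentiating the first argument in $u$ gives the first order part of $\cL\ell_u$. Differentiating the second gives $2Ne^{-u/2}\rho_z\langle P\rangle$, with $P$ taken at $(z_u,\eta_u)$. By \eqref{entry}, the second order part of $\cL\ell_u$ is $N\langle P\rangle^2$. Thus
\[
(\cL-\partial_u)\ell_u=N\big(\langle P\rangle-e^{-u/2}\rho_z\big)^2-Ne^{-u}\rho_z^2-N,
\]
and the first claim follows from \eqref{one} and \eqref{char}. For the second, use $\partial_{ij}\ell_u=\bar R_{ij}$ and \eqref{two}. By \eqref{char}, $(\alpha,\beta)=e^{-\theta/2}(k_z\bar k_w,\rho_z\rho_w)$ with $\theta=u_l+u_{l'}$. The fraction in \eqref{two} is then $-\partial_\theta K_N$.
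\end{proof}

\subsection{The initial condition.}
For a Ginibre matrix, $\E\cL\Psi=0$ for all test functions $\Psi$. The next lemma measures the failure of this identity for general entries.

\begin{lemma}\label{lem:initial}
Let $\mu=\sum_le^{-u_l}\int\phi_l\rho_z^2$. For every $\e>0$,
\[
\E[\cL e^{\ii Y}]-\ii\,\E[e^{\ii Y}]\,\E[\cL Y]=\kappa_4\mu^2\,\E e^{\ii Y}+O(N^\e\delta).
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be $Y$ or $e^{\ii Y}$. Denote by $\Psi^{ij}_{pq}$ the coefficient of $x^p\bar x^q$ in the Taylor series of $\Psi(X+xe_{ij})$. By \eqref{entry} and \eqref{one}, the derivatives of $\Psi$ of orders one to five in a single entry are $O_\prec(1)$, uniformly when that entry is moved by at most $N^{-1/3}$.

Expand $\Psi$ to fourth order around $x_{ij}=0$. The expectation of $\cL_{ij}(x_{ij}^p\bar x_{ij}^q)$ is $c_{pq}N^{-(p+q)/2}$, where $c_{pq}=O(1)$, $c_{pq}=0$ for $p+q\le2$, and $c_{22}=4-2\E|\chi|^4=-2\kappa_4$. Therefore
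\begin{equation}\label{taylor}
\E\cL\Psi=\sum_{p+q\in\{3,4\}}c_{pq}N^{-(p+q)/2}\sum_{i\ne j}\E\Psi^{ij}_{pq}+O(N^{-1/2+\e}).
\end{equation}
Here we dropped the $N$ terms with $i=j$. We also moved the base point of the coefficients from $0$ back to $x_{ij}$. This changes their means by $O(N^{-1/2+\e})$ in degree four, and by $O(N^{-1+\e})$ in degree three because $\E x_{ij}=0$.

Let $\eta$ be the infimum of the $\eta_{u_l}$ over $l$ and $z$, and put $\epsilon_N=(N\eta)^{-1/2}$. Then $N^{-1/2}$, $\epsilon_N$ and $\sqrt N\epsilon_N^2$ are all $O(\delta)$. Let $i\ne j$ and $\varrho=e^{-u/2}\rho_z$. By \eqref{one}, the right side of \eqref{entry} at $(z_u,\eta_u)$ is, coefficient by coefficient,
\[
\log(1+\varrho^2|x|^2)+\frac{2\re(x\bar R_{ij})+|x|^2(P_{ii}Q_{jj}-\varrho^2)}{1+\varrho^2|x|^2}+O_\prec(\epsilon_N^2),
\]
and the fraction is $O_\prec(\epsilon_N)$. Integrate this against the weights. The logarithm gives $\mu|x|^2-\frac12\mu'|x|^4+\cdots$, with $\mu'$ deterministic and bounded. We can now read off the coefficients of $Y$ and of $e^{\ii Y}$.

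\emph{Degree three.} The only odd term comes from $\re(x\bar R_{ij})$. So, up to $O_\prec(\epsilon_N^2)$, the coefficient $\Psi_{pq}^{ij}$ is a sum of integrals of $R_{ij}$ and $\bar R_{ij}$ against the weights, with bounded factors that do not depend on $i,j$. Since $|\sum_{i\ne j}R_{ij}|\le2N\|R\|\le N/\eta$, the contribution to \eqref{taylor} is at most $N^{-3/2+\e}(N/\eta+N^2\epsilon_N^2)\lesssim N^\e\delta$.

\emph{Degree four.} Up to $O_\prec(\epsilon_N)$, only the coefficient of $|x|^4$ is nonzero. It equals $-\frac12\mu'$ for $\Psi=Y$, and $-\frac12(\mu^2+\ii\mu')e^{\ii Y}$ for $\Psi=e^{\ii Y}$.

Thus, up to $O(N^\e\delta)$, we have $\E\cL Y=\kappa_4\mu'$ and $\E\cL e^{\ii Y}=\kappa_4(\mu^2+\ii\mu')\E e^{\ii Y}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:clt}.}
For part (i), apply It\^o's formula to $F^\phi_{t-r}(X_r)$ on $s\le r\le t$. By Lemma~\ref{lem:drift} and \eqref{delta}, the integrated drift is deterministic up to $o_{L^1}(1)$. Conditioning on $X_s$ removes the martingale part.

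For part (ii), let $r_*=\max_ls_l$. For $-\infty<r\le r_*$ define
\[
Y_r=\sum_{l:\,s_l>r}F^{\phi_l}_{t_l-r},\qquad W_r=Y_r(X_{r\vee0})+\sum_{l:\,s_l\le r}F^{\phi_l}_{t_l-s_l}(X_{s_l}),\qquad\psi(r)=\E e^{\ii W_r^\circ}.
\]
The process $W_r$ is continuous and $W_{r_*}=W$. Let $g(r)$ be the main term of \eqref{bracket} for $Y=Y_r$. Let $\mu(r)$ and $\delta(r)$ be the corresponding values of $\mu$ and $\delta$. By Lemma~\ref{lem:drift},
\[
\Xi(r):=\E\Big[e^{\ii W_r^\circ}\Big(\ii\big((\partial_r+\cL)Y_r\big)^\circ-\cE(Y_r)\Big)\Big]=-g(r)\psi(r)+O(N^\e\delta(r)),
\]
where the functions are evaluated at $X_{r\vee0}$.

For $r>0$ different from the $s_l$, It\^o's formula gives $\psi'(r)=\Xi(r)$. For $r<0$ the matrix does not move, so $\psi'(r)=\ii\E[e^{\ii W_r^\circ}(\partial_rY_r)^\circ]$. By \eqref{chain}, $\Xi(r)-\psi'(r)$ is then $e^{-\ii\E Y_r}$ times the left side in Lemma~\ref{lem:initial}. In both cases, on bounded intervals,
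\begin{equation}\label{ode}
\psi'(r)=-b(r)\psi(r)+O(N^\e\delta(r)),\qquad b(r)=g(r)+\kappa_4\mu(r)^2\mathbf 1_{r<0}.
\end{equation}

We record three properties of $b$. First, $2\int_{-\infty}^{r_*}b=V_N$, because $K_N\to0$ as $\theta\to\infty$ and $\mu(r)$ is proportional to $e^r$ for $r<0$. Second, $|b(r)|\lesssim e^r$ for $r\le-1$. Third, $\cE\ge0$ implies $g(r)\ge-N^\e\delta(r)$. By \eqref{delta}, for each fixed $U$ and large $N$, the factors $\exp(-\int_r^{r_*}b)$ with $r\ge-U$ are therefore bounded by a constant independent of $U$. Solving \eqref{ode} on $[-U,r_*]$ now gives
\begin{equation}\label{solved}
\limsup_{N\to\infty}\big|\psi(r_*)-e^{-V_N/2}\big|\lesssim e^{-U}+\limsup_{N\to\infty}|\psi(-U)-1| .
\end{equation}

It remains to bound $|\psi(-U)-1|\le\frac12\Var Y(X)$, where $Y=Y_{-U}$ and $U$ is large. We have $(|z_u|^2+\eta_u^2)^{1/2}\ge e^{u/2}-1$. So when $\|X\|\le3$, all resolvents in $Y$ have norm $O(e^{-U/2})$. Then $\cE(Y)\lesssim e^{-U}$, and by \eqref{entry}
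\[
|Y(X+xe_{ij})-Y(X)|\lesssim|x|\,|\partial_{ij}Y(X)|+e^{-U}|x|^2,\qquad|x|\le1 .
\]
Apply the Efron--Stein inequality with an independent copy $(x'_{ij})$ of $X$. By symmetry we may restrict each term to the event $|x_{ij}|\le|x_{ij}'|$, at the cost of a factor $2$. On that event the increment is at most $2|x'_{ij}|$, which is independent of $X$. Hence
\[
\Var Y(X)\lesssim\E\,\cE(Y)+e^{-2U}+o(1)\lesssim e^{-U}+o(1).
\]
Letting $U\to\infty$ in \eqref{solved} completes the proof.\qed

\appendix
\section{The covariance}

\begin{lemma}\label{lem:cov}
Let $K$ be the extended kernel of Section~\ref{sec:proof}. For real $f,g\in H_0^2(\Omega)$ and $\theta\ge0$,
\begin{gather*}
\frac1{16\pi^2}\iint\Delta f(z)\Delta g(w)K(z,w,\theta)\,\rd z\,\rd w=\Gamma(f,g,\theta,0),\\
\frac1{4\pi}\int_\D\Delta f(z)(1-|z|^2)\,\rd z=\langle f\rangle_{\partial\D}-\langle f\rangle_\D .
\end{gather*}
\end{lemma}

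\begin{proof}
By density we may take $f,g$ smooth. The second identity is Green's formula.

Let $\theta>0$ and $p=e^{-\theta/2}$. The kernel is a smooth function of Lipschitz functions of $z$ and of $w$. We may therefore integrate by parts once in each variable, which gives $\pi^{-2}\iint\partial_{\bar z}f\,\partial_wg\,\partial_z\partial_{\bar w}K$. If $|z|<1<|w|$, then $K=-\log|1-pz/w|^2$ and the mixed derivative vanishes. The same holds with $z$ and $w$ exchanged. If $|z|,|w|>1$, then
\[
K=-\log\Big|1-\frac p{z\bar w}\Big|^2,\qquad\partial_z\partial_{\bar w}K=\sum_{n\ge1}np^n(z\bar w)^{-n-1}.
\]
By Stokes' formula, $\frac1\pi\int_{|z|>1}\partial_{\bar z}f\,z^{-n-1}\rd z=-\hat f_n$. So this region contributes $\sum_{n\ge1}np^n\hat f_n\overline{\hat g_n}$. Adding the integral over $\D^2$ and taking real parts gives the claim.

Let $\theta=0$ and $h(w)=-\frac1{4\pi}\int\Delta f(z)K(z,w,0)\,\rd z$. For $|w|\le1$ we have $K=-\log|z-w|^2+\log_+|z|^2$, so $h=f-\langle f\rangle_{\partial\D}$ there. On $|w|\ge1$ the function $h$ is continuous and bounded, and it is harmonic in the interior. Hence
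\[
-\frac1{4\pi}\int h\,\Delta g=\frac1{4\pi}\int\nabla h\cdot\nabla g=\frac1{4\pi}\int_\D\nabla f\cdot\nabla g+\frac12\sum_{n\in\mathbb Z}|n|\hat f_n\overline{\hat g_n}.\qedhere
\]
\end{proof}

\end{document}
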